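# Tight Bounds for Greedy Nearest-Neighbor Search in Doubling Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider n points of doubling dimension d and aspect ratio Δ. Indyk and Xu showed that greedy search on the slow-preprocessing DiskANN graph finds a (1+ε)-approximate nearest neighbor in O(log Δ) steps, each costing O(1/ε)^d log Δ. Put L = min{n, ε^{-d} log Δ}. We construct a graph of degree 2^{O(d)}L on which the same search, from any start vertex, takes O(log n / log L) steps. We prove that both its size and its query cost are optimal up to factors 2^{O(d)}. The size lower bound answers a question of Lu and Tao. We also show that a greedy walk scanning one scale of edges per step answers queries in time 2^{O(d)} log n + O(1/ε)^d on a linear-size graph. The previous spread-free result of this size needed an external search structure.

## 1. Introduction

### 1.1 Model

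Let P be a set of n ≥ 2 points in a metric space X. We write |xy| for distance, and evaluating a distance takes unit time. Let Δ ≥ 4 be an upper bound on the aspect ratio (spread) of P, and let 0 < ε ≤ 1. Logarithms are base 2, and hidden constants are absolute.

We assume that P has doubling dimension at most d, where d ≥ 1: every subset of P is a union of 2^d sets of at most half its diameter. Our upper bounds use only the following consequence.

> **Packing.** For R ≥ r, an r-separated subset of P of diameter at most R has O(R/r)^d points.

Packing also holds when doubling dimension is defined by balls, and for subsets of Euclidean ℝ^d.

A point p ∈ P is a *(1+ε)-ANN* of a query q ∈ X if |pq| ≤ (1+ε) min_{x∈P} |xq|.

*Greedy search* on a directed graph on P evaluates the distance from q to every out-neighbor of the current vertex. It moves to the closest one if that is strictly closer to q, and otherwise stays. Ties are broken by the order of the adjacency list.

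As in [IX, LT], we measure the search until it first reaches a (1+ε)-ANN, since it can then be cut off. Its *cost* is the sum of the out-degrees of the vertices it has left by that time. A *(1+ε)-proximity graph* is one on which the search reaches a (1+ε)-ANN for every query and every start vertex.

### 1.2 Previous results

**Unmodified greedy search.** A graph is α-shortcut reachable if, for all p ≠ x, some out-neighbor of p is within |px|/α of x. Indyk and Xu [IX, Theorem 3.4] showed that slow-preprocessing DiskANN builds such a graph, and that greedy search on it approaches approximation ratio (α+1)/(α−1). Taking α = Θ(1/ε) gives a (1+ε)-proximity graph with

- out-degree O(1/ε)^d log Δ,
- O(1 + log Δ / log(2/ε)) steps, and
- construction time O(n³).

They also showed that for this graph the step bound cannot have log n in place of log Δ. Gollapudi et al. [GKSW] improved the ratio to α/(α−1) in Euclidean space.

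For fixed d, Lu and Tao [LT] obtained O(ε^{-d} n log Δ) edges and cost O(ε^{-d} log² Δ) with a near-linear construction. They proved size lower bounds of Ω(n log Δ) and essentially Ω(ε^{-d}n). They asked whether O(ε^{-λ}n + n log Δ) edges always suffice, where λ is the doubling dimension of X.

**Other search procedures.** In Euclidean ℝ^d with d fixed, Clarkson [Cl] obtained query time O(ε^{-(d−1)/2} log Δ log n) using a hierarchy of graphs. Har-Peled, Raichel and Robson [HRR] obtained O(n/ε^d) edges and query time logarithmic in Δ, using a designated start vertex and a modified walk.

Giliberti, Har-Peled, Sauer and Vakilian [GHSV] removed the dependence on Δ by adding an external data structure that finds a suitable place to start the walk. Their query time is O(log n + ε^{-d} log(1/ε)) in ℝ^d, and 2^{O(d)} log n + ε^{-O(d)} in doubling metrics.

Without a dimension assumption, greedy graph search can require linear time [D+].

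### 1.3 New results

**Theorem 1.** For every integer K ≥ 2 there is a graph on P with out-degree at most

$$D=O(1/\varepsilon)^d\log\Delta+2^{O(d)}K$$

on which greedy search, from any start and for any query, reaches a (1+ε)-ANN within

$$2\log_K n+11$$

steps. The graph is (33/ε)-shortcut reachable and can be built in expected time O(nD).

Put

$$L=\min\{n,\ \varepsilon^{-d}\log\Delta\}.$$

Take K = ⌈L⌉ if L < n, and take the complete graph otherwise. This gives out-degree 2^{O(d)}L and cost

$$2^{O(d)}\,\frac{L\log n}{\log L}.$$

Both bounds are optimal.

**Theorem 2.** Let d ≥ 1 and n ≥ 4 be integers, let 0 < ε ≤ 1/4, and let Δ ≥ 256n^{2/d}. There are a metric space X of doubling dimension O(d) and an n-point set P ⊂ X, of doubling dimension at most d and aspect ratio at most Δ, such that every (1+ε)-proximity graph on P has

- at least 2^{-O(d)} nL edges, and
- worst-case cost at least 2^{-O(d)} L log n / log L.

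The condition on Δ is mild, since packing always forces Δ = Ω(n^{1/d}).

So for fixed d, **the worst-case cost of greedy search on the best possible graph is Θ(L log n / log L)**. For constant ε and d, the comparison is as follows.

| Aspect ratio | Cost in [IX, LT] | Optimal cost (this paper) |
|---|---|---|
| 256n² ≤ Δ ≤ 2^n | O(log² Δ) | Θ(log Δ · log n / log log Δ) |
| Δ = n³ | O(log² n) | Θ(log² n / log log n) |
| Δ = 2^{√n} | O(n) | Θ(√n), in O(1) steps |

Theorem 2 also answers the question of Lu and Tao negatively. Take d = 1, so that the doubling dimension of X is at most an absolute constant λ ≥ 1. Let log Δ = ε^{-λ} and n = ⌈ε^{-1} log Δ⌉, with ε → 0. Their proposed bound is then O(n log Δ), whereas Ω(ε^{-1} n log Δ) edges are necessary.

For polynomial aspect ratio, neither choosing the start vertex nor caching distances helps.

**Theorem 3.** For n = 2^h there is an n-point metric space of doubling dimension 1 and aspect ratio n/2 with the following property. Suppose greedy search on some graph, from one fixed start vertex, finds every data point given as a query. Then some query evaluates the distances to Ω(log² n / log log n) distinct points.

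Logarithmic query time therefore requires changing the search. It is enough to scan only the edges whose scale matches the current distance to q.

**Theorem 4.** There is a graph on P with O(1/ε)^d n edges, each labeled by a scale, and a start vertex, such that the scale-restricted greedy walk of Section 5 returns a (1+ε)-ANN after at most ⌈log n⌉ + 3 steps, in time

$$2^{O(d)}\log n+O(1/\varepsilon)^d .$$

The walk reads only the adjacency lists of the vertices it visits, which are stored as search trees. The expected construction time is 2^{O(d)} n log n + O(1/ε)^d n.

Compared with [GHSV], this removes the external structure and, in ℝ^d, the factor log(1/ε). Spread-free bounds of this kind have long been known for general data structures [HM, CG]. Here they are achieved by a single monotone walk.

Our graphs are not the DiskANN graph; by the lower bound in [IX], they cannot be. The queries in Theorem 2 are not Euclidean, and the optimal cost for Euclidean queries remains open.

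**Borrowed ideas.**

- We use the net-trees of [HM].
- Heavy-leaf representatives come from work on low-hop spanners [AMS, BT]. Assigning tree nodes to leaves with bounded load comes from bounded-degree spanners [ADMSS].
- For targets inside the data set, Slivkins [Sl] obtained O(log n) greedy steps with degree 2^{O(d)} log n log Δ. Papillon [AMM] attains the optimal degree–step tradeoff on a ring.
- The instance in Theorem 2 combines features of the two instances in [LT].
- Slicing edges by scale, and following a coarse search with a fine one, appear in [HRR, GHSV].

## 2. Cells and a potential

We use one external result.

**Net-trees** [HM, Definition 2.1 and Theorem 3.1, with τ = 11]. In expected time 2^{O(d)} n log n one can build a rooted tree with leaf set P in which every internal node has at least two children. Each node v has a set P_v of descendant leaves, a representative z_v ∈ P_v, and a level ℓ(v). Leaves have level −∞, other levels are integers, and levels strictly increase toward the root. Moreover,

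$$P_v\subseteq B(z_v,\,2.2\cdot 11^{\ell(v)}),\qquad P\cap B(z_v,\,0.3\cdot 11^{\ell(\mathrm{parent}(v))-1})\subseteq P_v,$$

where the second inclusion applies to non-root nodes.

Call P_v a *level-i cell* if ℓ(v) ≤ i < ℓ(parent(v)). For the root, the upper limit is +∞. The level-i cells partition P, these partitions are nested, and there are fewer than 2n distinct cells.

Write C_i(x) for the level-i cell containing x. Write z_C for the representative of a cell C, and top(C) for the highest level at which C ≠ P is a cell. Put s_i = 4.4·11^i. For every level-i cell C and every t ≥ 1:

- **(C1)** The diameter of C is at most s_i.
- **(C2)** Every point of P∖C is at distance more than s_i/15 from z_C.
- **(C3)** A set of diameter at most t·s_i meets O(t)^d level-i cells.
- **(C4)** If a point of P∖C is within t·s_i of a point of C, then 11^{top(C)−i} < 15(t+1).

The first two restate the net-tree properties. For (C3), apply packing to the representatives, which are (s_i/15)-separated. For (C4), the outside point is within (t+1)s_i of z_C; now apply (C2) at level top(C).

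Fix a query q and a nearest neighbor a of q. Put r* = |qa|, and define the *excess* e(p) = |pq| − r*. The triangle inequality gives

$$e(p)\le |pa|\le e(p)+2r^*. \tag{1}$$

Our potential is the size of the following set:

> Φ(p) is the largest cell containing a whose points are all strictly closer to q than p is. If e(p) = 0, then Φ(p) = ∅.

The definition and (1) give two facts.

- **(P1)** Every cell that contains a and has diameter less than e(p) is contained in Φ(p).
- **(P2)** If |p′q| ≤ |wq|, then w ∉ Φ(p′) and e(p′) ≤ |wa|.

In particular, if p′ is the greedy successor of p, then Φ(p′) contains no out-neighbor of p.

## 3. Proof of Theorem 1

Suppose a vertex has edges to about K evenly spaced points of a cell containing a. By (P2), the potential after the next step is at most about a 1/K fraction of that cell. Providing such edges at every scale would multiply the degree by K.

Instead, each vertex will have such edges for only 2^{O(d)} cells. The difficulty is to make greedy search arrive at a vertex responsible for the right cell. We do this by forcing the walk to alternate between two colors. A red vertex selects the scale, and the blue vertex that follows divides the potential by K.

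### 3.1 Construction

Put α = 33/ε and A = 11³α.

Number the points 1, …, n in the left-to-right order of the leaves, so that every cell is an interval. Color even points *red* and odd points *blue*.

Let U be a cell with at least two points. Its two *ports* are the last point of its first child and the first point of its second child. They are consecutive, so one is red and one is blue. The cell U is the smallest cell containing both, so the pair determines U. Hence each point is a port of at most two cells.

**Navigation edges.** For every point p, every level i, and every level-i cell C with

$$As_i/2\le |pz_C|\le 12As_i, \tag{2}$$

add one edge out of p, as follows.

- If one of C_i(z_C), …, C_{i+3}(z_C) has at least two points, take the first such cell. Link p to its port of the color opposite to that of p.
- Otherwise link p to z_C. Call this edge *direct*.

**Splitting edges.** For a cell C with |C| ≥ 2, put g = 2·max{1, ⌊|C|/(2K)⌋}. Let R(C) consist of the points of C whose number is divisible by g. These points are red. Since |C|/(2K) ≤ g ≤ |C|, we have 1 ≤ |R(C)| ≤ 2K+1. Every subinterval of C that misses R(C) has size at most

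$$g-1\le\max\{1,|C|/K\}. \tag{3}$$

Call cells U and C *near* if, for some j, both are level-j cells and some point of U is within 33s_j of some point of C. We allow U = C. Whenever U and C are near and both have at least two points, link the **blue** port of U to every point of R(C).

### 3.2 Degree and construction time

For a given p, condition (2) can hold at only O(log Δ) levels. By (C3), it holds for O(A)^d cells at each level.

Suppose C ≠ U is near U at level j. By (C4), 11^{top(U)−j} < 510, so j takes at most three values. By (C3), U is therefore near 2^{O(d)} cells. Each vertex thus has 2^{O(d)}K splitting edges, which proves the degree bound.

To find the edges out of p, sweep down the levels, starting at the level of the root. Maintain the list of level-i cells with |pz_C| ≤ 12As_i, and stop when only {p} remains. The level-(i+1) cell containing a listed cell is itself listed at level i+1, and it contains 2^{O(d)} level-i cells. So each list is computed from the previous one in time 2^{O(d)} per entry.

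By (C2), the sweep starts with s_i = O(diam P). By (C3) and a geometric sum, the levels with s_i > diam(P)/A contribute O(A)^d entries in total. There are O(log Δ) further levels, each with O(A)^d entries.

The cells near a cell with port p also appear in these lists. Each R(C) is computed from the endpoints of C. Finally, packing gives log n = O(d log Δ), so the time to build the net-tree is absorbed in O(nD).

### 3.3 Contraction

Let p ≠ x, and choose i with As_i ≤ |px| < 11As_i. The cell C_i(x) satisfies (2). Hence p has an out-neighbor in C_{i+3}(x). If |C_i(x)| ≥ 2, this out-neighbor lies in C_i(x). Since s_{i+3} ≤ |px|/α, the graph is α-shortcut reachable.

Now fix q and a. For p ≠ a, let i(p) be the level just defined for x = a. Write p′ for the greedy successor of p, and p″ for that of p′. By (P2) and (1),

$$e(p')\le s_{i(p)+3}\le \frac{e(p)+2r^*}{\alpha}. \tag{4}$$

Call p *good* if it is a (1+ε)-ANN, that is, if e(p) ≤ εr*. Successors of good vertices are good. Substituting α = 33/ε in (4) gives:

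- **(G1)** If p is not good, then e(p′) ≤ e(p)/11.
- **(G2)** If e(p) ≤ r*, then p′ is good.

Call p *early* if it is not good and, with i = i(p),

$$r^*\le s_i\quad\text{and}\quad |C_{i-1}(a)|\ge2 .$$

**Lemma 5.** From a vertex that is not early, greedy search reaches a good vertex within eight steps.

*Proof.* Let p be the vertex and v its seventh successor. We may assume that v is not good, so none of its predecessors is good. Put i = i(p). By (4) and six applications of (G1), e(v) ≤ s_{i−3}.

If r* > s_i, then e(v) ≤ r*. Otherwise C_{i−1}(a) = {a}. Since v ≠ a, (1) and (C2) give

$$e(v)+2r^*\ge|va|>s_{i-1}/15>8e(v).$$

So again e(v) ≤ r*. In both cases (G2) finishes the proof. ∎

### 3.4 Two steps divide the potential by K

**Lemma 6.** Let p be early. Then |Φ(p)| ≥ 2. If moreover p′ ≠ a, then:

1. p and p′ have opposite colors;
2. if p is red, then |Φ(p″)| ≤ max{1, |Φ(p)|/K}.

*Proof.* Put i = i(p). By (1), e(p) ≥ (A−2)s_i > s_{i+4}. So (P1) gives

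$$C_{i+4}(a)\subseteq\Phi(p), \tag{5}$$

and in particular |Φ(p)| ≥ 2.

Since |C_i(a)| ≥ 2, the vertex p has an out-neighbor in C_i(a). Thus e(p′) ≤ s_i. It follows that p′ ≠ p and, by (1),

$$|p'a|\le3s_i. \tag{6}$$

If pp′ is a splitting edge, then p is blue and p′ is red, and both claims hold.

Otherwise pp′ is a navigation edge, created for a cell C at some level k. Then |p′z_C| ≤ s_{k+3} ≤ As_k/33, so (2) gives

$$0.4As_k\le|pp'|\le13As_k.$$

On the other hand, (6) and the definition of i give

$$0.9As_i\le|pp'|\le12As_i.$$

Hence 1/121 < s_k/s_i < 121, which means |k−i| ≤ 1.

If the edge were direct, {p′} would be a level-(k+3) cell. Since p′ ≠ a, (C2) would give |p′a| > s_{i+2}/15 > 3s_i, contradicting (6).

So p′ has the color opposite to that of p, and it is a port of a level-j cell U with i−1 ≤ j ≤ i+4. This proves claim 1.

Now suppose that p is red, and let B = C_j(a). Since j ≥ i−1, we have |B| ≥ 2 and, by (6), |p′a| ≤ 33s_j. So B is near U. The vertex p′ is the blue port of U and therefore links to all of R(B).

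By (P2), Φ(p″) misses the nonempty set R(B). The cells containing a form a chain, so Φ(p″) is a possibly empty subinterval of B. By (3), its size is at most max{1, |B|/K}. Finally, B ⊆ Φ(p) by (5). ∎

**Completing the proof of Theorem 1.** Let p_0, p_1, … be the walk. Let T be the first index for which p_T is not early. It exists because, by (G1), the walk makes strict progress from every vertex that is not good.

We claim that T ≤ 2 log_K n + 3. We may assume T ≥ 3. Early vertices differ from a, so by Lemma 6 the colors of p_0, …, p_{T−1} alternate. Choose b ∈ {0,1} with p_b red, and put

$$m=\lfloor (T-1-b)/2\rfloor\ge (T-3)/2.$$

The vertices p_b, p_{b+2}, …, p_{b+2m} are red and early, so each has potential at least 2. By Lemma 6, each of these potentials is therefore at most 1/K times the previous one. Hence 2 ≤ n/K^m, which proves the claim.

Lemma 5 adds at most eight steps. ∎

## 4. Lower bounds

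### 4.1 Proof of Theorem 2

**The data set.** Put ρ = ⌈n^{1/d}⌉ and

$$m=\min\Big\{\Big\lfloor\frac1{4\varepsilon}\Big\rfloor,\ \big\lfloor (n/2)^{1/d}\big\rfloor\Big\},\qquad J=\min\Big\{\Big\lfloor\log_4\frac{\Delta}{2\rho}\Big\rfloor,\ \Big\lfloor\frac n{2m^d}\Big\rfloor\Big\},\qquad M=Jm^d.$$

The hypothesis on Δ gives Δ/(2ρ) ≥ 4√Δ. So the first term in the definition of J is at least (log Δ)/4. We have m, J ≥ 1 and

$$8^{-d}L/4\le M\le n/2. \tag{7}$$

The upper bound is immediate. For the lower bound there are three cases:

- If J equals its second term, then M ≥ n/4.
- If m equals its second term, then M ≥ 2^{-d}n/2.
- Otherwise M ≥ (8ε)^{-d}(log Δ)/4.

Work in ℝ^d with the ℓ_∞ norm, which has doubling dimension d. For 1 ≤ j ≤ J, put R_j = ρ4^j and define the *shell*

$$S_j=R_j\cdot\big((1,0,\dots,0)+\{0,\tfrac1m,\dots,\tfrac{m-1}m\}^d\big).$$

Let the *core* Z be any n−M points of {0, …, ρ−1}^d. Let P be the union of the core and the shells. Distinct points of P are at distance at least 1, and the diameter is less than 2R_J ≤ Δ.

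**The queries.** For a ∈ S_j, put r_a = 2R_j and σ_a = R_j/(2m). Every point of P outside S_j is at distance at least R_j/2 from a. Hence every point of P∖{a} is at distance at least σ_a from a. Define

$$f_a(a)=r_a-\sigma_a,\qquad f_a(x)=\max\{|xa|,r_a\}\quad\text{for }x\in P\setminus\{a\}.$$

For all x, y ∈ P,

$$|f_a(x)-f_a(y)|\le|xy|\le f_a(x)+f_a(y). \tag{8}$$

The right inequality follows from f_a(x) ≥ |xa|. The left one is clear when x, y ≠ a. For x ≠ a we have

$$0\le f_a(x)-f_a(a)=\max\{|xa|-r_a+\sigma_a,\ \sigma_a\}\le|xa|.$$

Form X by adding to P one point q_a for every shell point a, with

$$|q_ax|=f_a(x),\qquad |q_aq_b|=\max\{|ab|,\ \|f_a-f_b\|_\infty\}.$$

We check the triangle inequality. For triangles with one new point it is (8). On three new points, the distance is a maximum of two pseudometrics. For two new points we need

$$|f_a(x)-f_b(x)|\le|q_aq_b|\le f_a(x)+f_b(x).$$

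The left side holds by definition. The right side follows from |ab| ≤ |ax| + |xb| and from

$$f_a(y)-f_b(y)\le f_a(x)+|xy|-f_b(y)\le f_a(x)+f_b(x).$$

Next we show that |q_aq_b| ≤ 5|ab|. If a and b lie in the same shell, then f_a and f_b differ by σ_a ≤ |ab| at a and at b, and by at most |ab| elsewhere. If they lie in different shells, then 0 ≤ f_a(x) − |xa| ≤ r_a gives

$$\|f_a-f_b\|_\infty\le|ab|+\max\{r_a,r_b\}\le5|ab|.$$

So X is a union of two sets, each 5-bi-Lipschitz to a subset of ℓ_∞^d. It therefore satisfies the packing bound with exponent d, and has doubling dimension O(d).

**Forced edges.** Let p ∈ Z, and let a be a shell point. Since |pa| < r_a, we have |q_ap| = r_a. The only data point strictly closer to q_a is a. Moreover,

$$\frac{r_a}{r_a-\sigma_a}>1+\frac1{4m}\ge1+\varepsilon.$$

So p is not a (1+ε)-ANN of q_a, and every proximity graph contains the edge p → a. Every core vertex thus has out-degree at least M. The graph has at least nM/2 edges, and (7) gives the size bound.

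**Cost.** Put β = (M+1)^{1/M}. We claim that, for every integer Q ≥ 0, walks inside Z of cost at most Q from a given vertex reach at most β^Q vertices.

Use induction on Q. Let the start vertex have out-degree k ≥ M. If k > Q, only the start is reached. Otherwise the number of vertices reached is at most

$$1+k\beta^{Q-k}\le(k+1)\beta^{Q-k}\le\beta^Q,$$

because (k+1)^{1/k} is decreasing in k.

Now take both the start and the query in Z. The search stays in Z, because every shell point is farther from the query than every core point. It must also reach the query itself. So the worst-case cost Q satisfies β^Q ≥ |Z| ≥ n/2, that is,

$$Q\ge\frac{M\log(n/2)}{\log(M+1)}.$$

Since x/log(x+1) is increasing, (7) completes the proof. ∎

### 4.2 Proof of Theorem 3

Let P = {0,1}^h, with h large. Distinct strings whose longest common prefix has length t are at distance 2^{-t}. A *block* is the set of strings with a given prefix, and its *height* is the number of free bits.

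We may assume that no query evaluates more than h² distinct points. Put k = ⌈2 log h⌉ + 1.

We maintain a block U and a vertex p ∉ U such that all queries in U follow the same path up to p. Initially p is the start vertex and U is the half of P not containing it. While U has height at least h/2 + k, we perform the following round.

As long as p has no out-neighbor in U, all queries in U make the same move, and we advance p. Since the search succeeds, p eventually has a nonempty set S of out-neighbors in U. By assumption, |S| ≤ h² < 2^k.

Let U′ be a largest sub-block of U that misses S. Its height h′ is at least the height of U minus k, so h′ ≥ h/2. By maximality, its sibling block V meets S. Let p′ be the first point of S∩V in the adjacency list of p. All queries in U′ move from p to p′.

The set V∖{p′} is the disjoint union of the h′ blocks that branch off the path from V down to p′. We claim that each such block W contains an out-neighbor of p or of p′.

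Suppose W misses S, and take a query in W. The out-neighbors of p closest to it are those in the sibling of W. That sibling lies in V and contains p′, so the search moves to p′. The only points strictly closer to the query than p′ lie in W. So p′ has an out-neighbor in W, which proves the claim.

Queries in U′ scan the lists of both p and p′. They therefore evaluate at least h/2 distinct points of V. The round ends by replacing (U, p) with (U′, p′).

There are Ω(h/k) rounds, and their sets V are disjoint. A query in the final block thus evaluates Ω(h²/log h) distinct points. ∎

## 5. Proof of Theorem 4

### 5.1 The graph

The *head* hd(C) of a cell C is the leaf reached from C by repeatedly descending to a largest child, with one fixed choice at each node. For cells C′ ⊆ C:

- **(H1)** If hd(C) ∈ C′, then hd(C′) = hd(C).
- **(H2)** If hd(C) ∉ C′, then |C′| ≤ |C|/2.

For A ≥ 8, define a graph H_A as follows. For every level i and every two distinct level-i cells whose heads are within 23As_i, join the heads in both directions by edges labeled i. Our graph consists of H_8 and H_{8/ε}, with their edges stored separately at each vertex.

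**Size.** By (C3), a vertex has O(A)^d out-edges with any one label.

Charge each edge to whichever of its two cells has the smaller top level. Fix a cell C, put j = top(C), and consider the edges charged to C with label j−k, where k ≥ 0. By (C4), such edges exist only if 11^k < 360A.

The other cell of such an edge is also a level-j cell, and its head is within 23A·11^{-k}s_j of hd(C). By (C3), there are O(A·11^{-k})^d such cells. Summing over k and C gives O(A)^d n edges.

**Construction.** Call two cells *linked* if they generate an edge. They then generate one at level j, the smaller of their top levels. The level-(j+1) cells containing them are equal or linked, because

$$23As_j+2s_{j+1}\le23As_{j+1}.$$

So linked pairs can be generated top-down. First test all pairs of siblings. Then, for each linked pair that is not two singletons, take the lowest level at which both are cells, and test the 2^{O(d)} pairs of their subcells one level below.

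The labels of a linked pair form an interval ending at j, so they are listed in constant time each. To sort the edges at each vertex by label, bucket them by their source cell C and by top(C) − i, and concatenate the buckets of cells with the same head. Given the net-tree, all of this takes time O(A)^d n.

### 5.2 The walk

An *A-step* at p works as follows. Put r = |pq|, and return p if r = 0. Otherwise choose i with

$$As_i\le r<11As_i.$$

Move to the point closest to q among p and its out-neighbors in H_A with label i.

The search has three parts:

1. Start at hd(P).
2. Perform 8-steps until one fails to reduce r to at most 5r/8.
3. Perform one (8/ε)-step and return the resulting vertex.

The levels used never increase, since r never increases and A never decreases. We claim that every step at level i starts at a vertex p with p = hd(C_i(p)). By (H1), this holds initially. A step at level i ends at the head of a level-i cell, and by (H1) that vertex is also the head of its cell at every lower level. This proves the claim.

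Let w = hd(C_i(a)). Then |pw| ≤ 2r + s_i ≤ 23As_i. So w is either p or one of the scanned neighbors. By (P2), the next vertex p′ satisfies

$$e(p')\le s_i\le r/A\qquad\text{and}\qquad w\notin\Phi(p'). \tag{9}$$

Call an 8-step *far* if it starts with r > 2r*. For a far step, (9) gives |p′q| < 5r/8, so part 2 continues. Also e(p) > r/2 > s_i, so (P1) gives C_i(a) ⊆ Φ(p). By (9) and (H2),

$$|\Phi(p')|\le|C_i(a)|/2\le|\Phi(p)|/2.$$

The potential starts below n and is positive before every far step. Hence there are at most ⌈log n⌉ far steps.

After them r ≤ 2r*. Since (5/8)² < 1/2, at most two more 8-steps occur. By (9), the final step leaves excess at most εr/8 ≤ εr*.

This proves correctness and the step bound. The walk evaluates 2^{O(d)} log n + O(1/ε)^d distances.

### 5.3 Locating the scale

It remains to find the edges with label i in each adjacency list. We use only comparisons of r with the stored thresholds As_i.

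Ordinary binary search is fast enough for the first 17 steps and for the at most three steps that are not far. For the other steps we use weighted search in H_8.

**Weights.** Let ω(p,i) be the total size of the level-i cells whose heads are label-i out-neighbors of p at distance at least 2s_i from p. Put

$$W(p,j)=\sum_{i\le j}\omega(p,i).$$

Split the positive-weight labels of p into consecutive groups on which ⌊log W(p,i)⌋ is constant. Store each group as a binary search tree, rooted recursively at a weighted median. The group containing i has total weight less than 2W(p,i).

Every edge into p with label j stores a pointer to the last group of p containing a label at most j. Suppose the walk arrives by this edge and needs a positive-weight label i ≤ j. It scans the groups downward from the pointer and then searches one tree. This takes time

$$O\Big(1+\log\frac{W(p,j)}{W(p,i)}+\log\frac{W(p,i)}{\omega(p,i)}\Big)=O\Big(1+\log\frac{W(p,j)}{\omega(p,i)}\Big). \tag{10}$$

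These trees and pointers take space linear in the size of H_8 and are built in time 2^{O(d)} n log n.

**Total time.** Put μ(i) = |P∩B(a,s_i)|. Consider a far step at p with level i, preceded by a step with level j.

First, ω(p,i) ≥ μ(i). Indeed, |pa| > r/2 ≥ 4s_i. If |xa| ≤ s_i, then the head of C_i(x) is within 2s_i of a. Its distance from p therefore lies between 2s_i and 2r + 2s_i ≤ 178s_i, so x is counted in ω(p,i).

Second, W(p,j) ≤ 3μ(j+3). A point x counted in ω(p,k) satisfies s_k ≤ |px| ≤ 185s_k, so it is counted for at most three values of k. Since |pa| ≤ 2r ≤ 176s_j, every point counted in W(p,j) is within 361s_j < s_{j+3} of a.

Let i_t be the level of step t. By (10), the lookup in far step t takes time

$$O\Big(1+\log\frac{\mu(i_{t-1}+3)}{\mu(i_t)}\Big).$$

Since (5/8)^{16} < 11^{-3}, we have i_{t−1} + 3 ≤ i_{t−17}. The time is therefore O(1 + log μ(i_{t−17}) − log μ(i_t)). There are at most ⌈log n⌉ far steps and 1 ≤ μ ≤ n, so these bounds telescope to O(log n). ∎
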